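\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\defl}{\mathrm{def}}
\newcommand{\isom}{\mathrm{iso}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
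\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{\bar{\KK}}
\newcommand{\kbar}{\bar{k}}

\title{The $A$-fibered Burnside Functor for Arbitrary Fiber Groups and Coefficient Rings\footnote{MR Subject Classification 19A22, 20J15; Keywords: fibered Burnside ring, fibered biset functors, $B$-groups, lattice of subfunctors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $A$ be an abelian group and let $k$ be a commutative ring. Boltje and Y\i lmaz described the subfunctors of the $A$-fibered Burnside functor $B^A_k$ by a poset of $B^A$-pairs, assuming that all groups $\Hom(G,A)$ are finite and that $k$ is a field of characteristic zero which splits them. They left open the classification of these pairs. We determine the subfunctors for every $A$ and every commutative $\QQ$-algebra $k$, and the composition factors over every field of characteristic zero. We classify the $B^A$-pairs, with their partial order, in terms of Bouc's $B$-groups with trivial center, which do not depend on $A$. Finally we show that the remaining hypothesis on $k$ is necessary. Over a field of positive characteristic, and for every $A$, the lattice of subfunctors is not distributive, and the submodule lattice of every finite-dimensional representation of every finite group is a quotient of one of its intervals.
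\end{abstract}

\section{Introduction}

Let $A$ be an abelian group and $k$ a commutative ring, and set $G^*:=\Hom(G,A)$ for a finite group $G$. The $A$-fibered biset functors of Boltje and Co\c{s}kun \cite{BC} are families of $k$-modules, indexed by the finite groups, which admit restriction, induction, inflation, deflation and twists by elements of $G^*$. The basic example is the functor $B^A_k$ formed by Dress's fibered Burnside rings \cite{Dr2}. Several functors of representation rings are quotients of it, and this makes its subfunctors and composition factors worth knowing.

For trivial $A$ and a field of characteristic zero, Bouc showed that the subfunctors correspond to the upper sets of the poset of $B$-groups, see \cite[Theorem~5.4.14]{Bo}. Boltje and Y\i lmaz \cite[Theorem~8.8]{BY} extended this to a poset $\calB^A$ of {\em $B^A$-pairs} $(G,\Phi)$, where $\Phi$ is a character of $G^*$. They need three hypotheses: every $G^*$ is finite, $k$ is a field which splits every $G^*$, and $k$ has characteristic zero. They do not classify the $B^A$-pairs. Calder\'on \cite{Ca} later proved a theorem of the same form for Green biset functors whose values are finite-dimensional split semisimple commutative algebras in characteristic zero. For $B^A_k$ this amounts to the same three hypotheses. Bouc, Calder\'on and Romero \cite{BCR} determined the prime ideals for trivial $A$, again over a field of characteristic zero. For the restriction to $p$-groups see \cite{BT} and \cite{CY} in characteristic different from $p$, and \cite{Bz} in characteristic $p$.

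\smallskip
We remove the first two hypotheses, classify the $B^A$-pairs in terms of $B$-groups, and prove that the third hypothesis cannot be removed. In the following statements $A$ is arbitrary.

\smallskip
{\em (1) Subfunctors.} The poset $\calB^A$ can be defined for every $A$, and it carries a topology and a Galois action. If $k$ is any field of characteristic zero, the subfunctors of $B^A_k$ correspond to the open, Galois stable upper sets of $\calB^A$, and the composition factors correspond to the Galois orbits. For a commutative $\QQ$-algebra $k$, the subfunctors are described by ideal-valued functions in place of upper sets. See Theorems~\ref{thm lattice} and~\ref{thm factors}.

\smallskip
{\em (2) $B^A$-pairs.} Let $r_p$ be the rank of $\{a\in A\mid a^p=1\}$. In characteristic zero the $B^A$-pairs are, up to isomorphism, the pairs
\begin{equation}\label{eqn list}
  \Bigl(H\times\prod_{p\in\sigma}C_p^{\,2-r_p-w_p(H,\Psi)},\ \Psi\times 1\Bigr)\,.
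\end{equation}
Here $H$ is a $B$-group with trivial center, $\Psi$ is any character of $H^*$, $w_p(H,\Psi)$ is the dimension of the space of homomorphisms $H\to C_p$ that take $\Psi$ to the trivial character, and $\sigma$ is a finite set of primes $p$ with $r_p+w_p(H,\Psi)\le 1$. The partial order is equally explicit, see Theorem~\ref{thm pairs}.

\smallskip
{\em (3) Positive characteristic.} Let $k$ be a field of positive characteristic, $\Gamma$ a finite group and $M$ a finite-dimensional $k\Gamma$-module. Then the submodule lattice of $M$ is a quotient of an interval in the lattice of subfunctors of $B^A_k$, and it is isomorphic to such an interval if $M$ is semisimple, see Theorem~\ref{thm wild}. So the subfunctors are not described by the upper sets of any poset. This obstruction is present for every commutative ring that is not a $\QQ$-algebra.

\smallskip
The classification in (2) is relative to the $B$-groups with trivial center, all of which occur for every $A$. Those with abelian socle, in particular the solvable ones, are listed in \ref{noth socle}. We do not list the others.

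\smallskip
Section~\ref{sec prereq} collects what we need about $B^A_k$. In Section~\ref{sec ideals} we translate subfunctors into families of ideals of the algebras $kG^*$. In Section~\ref{sec deflation} we view these algebras as rings of functions on profinite spaces and compute deflation along a minimal normal subgroup. Section~\ref{sec pairs} contains the classification of $B^A$-pairs, and Sections~\ref{sec lattice} and~\ref{sec factors} treat subfunctors and composition factors. These five sections also cover characteristic $\ell>0$ if only groups of order prime to $\ell$ are admitted. Section~\ref{sec wild} proves (3), and Section~\ref{sec special} discusses special cases.

\smallskip
The plan of deflating idempotents and passing to a largest suitable quotient comes from \cite[Chapter~5]{Bo} and \cite{BY}. Those arguments use a basis of primitive idempotents, which need not exist here, even after extending scalars. We replace the deflation constants by measures on the fibers of a map between profinite groups. Only the supports of these measures matter, and finding them also gives the classification.

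\begin{notation}
We write $C_n$ for a cyclic group of order $n$, $Z(G)$ for the center of $G$, and $\mu$ for the M\"obius function of a subgroup lattice. For $N\trianglelefteq G$, Bouc's constant is
\begin{equation*}
  m_{G,N}:=\frac{1}{|G|}\sum_{K\le G,\ KN=G}|K|\,\mu(K,G)\,.
\end{equation*}
An {\em upper set} of a poset is a subset that contains all elements above any of its elements. The poset of ideals of a commutative ring $R$ is denoted by $\Id(R)$.
\end{notation}

\section{Prerequisites on the functor $B^A_k$}\label{sec prereq}

The abelian group $A$ is fixed for the whole paper. In this section $k$ is any commutative ring and $G$, $H$ are finite groups. For the facts recalled in \ref{noth ring} and \ref{noth functors} see \cite{BC} and \cite[Section~2]{BY}.

\begin{nothing}\label{noth ring}
Let $\calM(G)$ be the set of pairs $(U,\phi)$ with $U\le G$ and $\phi\in U^*$. The $k$-module $B^A_k(G)$ is free on the $G$-conjugacy classes $[U,\phi]_G$. For $K\le G$, $\lambda\in G^*$ and an epimorphism $f\colon G\to H$ one has linear maps given by
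\begin{gather*}
  \res^G_K[U,\phi]_G=\sum_{g\in[K\backslash G/U]}[K\cap{}^gU,{}^g\phi|_{K\cap{}^gU}]_K\,,\qquad
  \ind_K^G[V,\psi]_K=[V,\psi]_G\,,\\
  \tw_\lambda[U,\phi]_G=[U,\lambda|_U\cdot\phi]_G\,,\qquad
  \infl_f[V,\psi]_H=[f^{-1}(V),\psi\circ f]_G\,,\\
  \defl_f[U,\phi]_G=\begin{cases}[f(U),\psi]_H&\text{if $\phi=\psi\circ f|_U$ with $\psi\in f(U)^*$,}\\
  0&\text{if there is no such $\psi$.}\end{cases}
\end{gather*}
We write $\defl^G_{G/N}$ for $\defl_f$ if $f$ is the projection onto $G/N$, and $\isom_f$ if $f$ is bijective. The rule $[U,\phi]_G\cdot x=\ind_U^G\tw_\phi\res^G_U(x)$ makes $B^A_k(G)$ a commutative $k$-algebra. The elements $[U,1]_G$ span the ordinary Burnside algebra $B_k(G)$. We use the Mackey formula, the Frobenius identities and the other standard relations between biset operations.
\end{nothing}

\begin{nothing}\label{noth functors}
(a) An $A$-fibered biset functor over $k$ is a $k$-linear functor to $k$-modules from a category whose objects are the finite groups and whose morphisms from $H$ to $G$ form the module $B^A_k(G,H):=B^A_k(G\times H)$. Let $(U,\phi)\in\calM(G\times H)$ and let $u_i\colon U\to p_i(U)$, $i=1,2$, be the projections onto the images of $U$ in $G$ and $H$. The composition formula \cite[Corollary~2.5]{BC} shows that the corresponding standard basis element is
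\begin{equation}\label{eqn span}
  \left[\frac{G\times H}{U,\phi}\right]=\ind_{p_1(U)}^G\circ\defl_{u_1}\circ\tw_\phi\circ\infl_{u_2}\circ\res^H_{p_2(U)}\,.
\end{equation}
Hence the subfunctors of $B^A_k$ are the families of submodules $F(G)$ that are stable under the five operations in \ref{noth ring}. Each $F(G)$ is then an ideal of $B^A_k(G)$.

\smallskip
(b) Set $k_2(U):=\{h\in H\mid(1,h)\in U\}$ and $\phi_2(h):=\phi(1,h)^{-1}$. The homomorphism $\phi_2\in k_2(U)^*$ is stable under $Q:=p_2(U)$. With $L:=\ker(\phi_2)$, the morphism (\ref{eqn span}) has the form $y'\circ\defl^Q_{Q/L}\circ\res^H_Q$, by \cite[Proposition~2.8]{BC}.
\end{nothing}

\begin{lemma}\label{lem basis}
Suppose that every subgroup of $Z(G)$ is a direct factor of $G$, and let $y=\left[\frac{G\times G}{U,\phi}\right]$.

\smallskip
{\rm (a)} If $U$ is the graph of an automorphism, then $y=\isom_f\circ\tw_\lambda$ with $f\in\Aut(G)$ and $\lambda\in G^*$.

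\smallskip
{\rm (b)} Otherwise $y=y'\circ\defl^Q_{Q/L}\circ\res^G_Q\circ\tw_\lambda$ with $|Q/L|<|G|$ and $\lambda\in G^*$. If $Z(G)=1$, one can take $\lambda=1$.
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{eqn span}). For (b) we may assume, by \ref{noth functors}(b), that $p_2(U)=G$ and that $\phi_2$ is injective. Since $\phi_2$ is $G$-stable, $k_2(U)$ is then central. If $k_2(U)$ were trivial, then $u_1$ would be injective, so $|U|=|G|$ and $U$ would be the graph of an automorphism. Thus $1\neq k_2(U)\le Z(G)$. By hypothesis $\phi_2$ extends to some $\lambda\in G^*$. For $\phi':=\phi\cdot(\lambda\circ u_2)$ we have $\phi'_2=1$ and $y=\left[\frac{G\times G}{U,\phi'}\right]\circ\tw_{\lambda^{-1}}$. Now apply \ref{noth functors}(b) to $(U,\phi')$.
\end{proof}

\section{Subfunctors as families of ideals}\label{sec ideals}

In Sections~\ref{sec ideals}--\ref{sec factors}, $\KK$ is a field, $k$ is a commutative $\KK$-algebra, and $\Pi$ is a set of primes that does not contain the characteristic of $\KK$. All functors are restricted to the full subcategory of finite $\Pi$-groups, the letters $G$, $H$, $K$, $L$ denote such groups, and $p$ denotes a prime in $\Pi$. The main case is that $\KK$ has characteristic zero and $\Pi$ consists of all primes.

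\begin{nothing}\label{noth marks}
Let $\pi_G\colon B^A_k(G)\to kG^*$ be the algebra epimorphism that sends $[G,\phi]_G$ to $\phi$ and all other basis elements to $0$. For $x\in B^A_k(G)$ and $K\le G$ put $x_K:=\pi_K(\res^G_K(x))$. Writing $f^*$ for the map induced by composition with $f$, we have
\begin{equation}\label{eqn marks}
\begin{gathered}
  (\tw_\lambda x)_K=\lambda|_K\cdot x_K\,,\qquad (\infl_f y)_K=(f|_K)^*(y_{f(K)})\,,\\
  (\ind_L^G y)_K=\sum_{gL\in G/L,\ K\le{}^gL}{}^g(y_{g^{-1}Kg})\,.
\end{gathered}
\end{equation}
By Gluck \cite{Gl} and Yoshida \cite{Yo}, the element $e_G:=|G|^{-1}\sum_{K\le G}|K|\mu(K,G)[K,1]_G$ is an idempotent whose restrictions to proper subgroups vanish. For each $G$ and each epimorphism $f\colon G\to H$ we define linear maps
\begin{equation*}
  \iota_G\colon kG^*\to B^A_k(G)\,,\ \ \phi\mapsto\tw_\phi(e_G)\,,\qquad
  d_f:=\pi_H\circ\defl_f\circ\iota_G\colon kG^*\to kH^*\,.
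\end{equation*}
Explicitly, with $N:=\ker(f)$,
\begin{equation}\label{eqn df}
  d_f(\phi)=\frac{1}{|G|}\sum_{KN=G,\ \phi|_{K\cap N}=1}|K|\,\mu(K,G)\,\phi^K\,,
\end{equation}
where $\phi^K\in H^*$ is defined by $\phi^K\circ f|_K=\phi|_K$. In particular $d_f(a\cdot f^*b)=d_f(a)\cdot b$ for $a\in kG^*$ and $b\in kH^*$.
\end{nothing}

The next lemma is the usual decomposition by Burnside ring idempotents, compare \cite[Section~3]{BY}. It needs no condition on $A$.

\begin{lemma}\label{lem marks}
{\rm (a)} One has $\pi_G\circ\iota_G=\id$, $\iota_G(\pi_G(x))=e_Gx$, and $\res^G_K\circ\iota_G=0$ for $K<G$.

\smallskip
{\rm (b)} The map $x\mapsto(x_K)_{K\le G}$ is an isomorphism from $B^A_k(G)$ onto $(\prod_{K\le G}kK^*)^G$, and
\begin{equation}\label{eqn inversion}
  x=\sum_{K\le G}\frac{|K|}{|G|}\,\ind_K^G(\iota_K(x_K))\,.
\end{equation}

{\rm (c)} One has $\defl_f\circ\iota_G=\iota_H\circ d_f$, and hence $d_{f'\circ f}=d_{f'}\circ d_f$.
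\end{lemma}

\begin{proof}
(a) We have $\pi_G(e_G)=1$ and $\iota_G(\phi)=e_G\cdot[G,\phi]_G$. For $K<G$ we have $\res^G_K(e_G)=0$ and therefore $e_G\cdot[K,\psi]_G=0$. All three claims follow.

(b) The defining relation of $\mu$ gives $\sum_K\frac{|K|}{|G|}\ind_K^G(e_K)=1$. Multiplying by $x$ and using (a), we obtain (\ref{eqn inversion}). Conversely, let $(a_K)$ be a $G$-invariant family. By (a) and (\ref{eqn marks}), the element $\sum_K\frac{|K|}{|G|}\ind_K^G(\iota_K(a_K))$ maps to it.

(c) For $L<H$ the map $\res^H_L\circ\defl_f$ factors through restriction to $f^{-1}(L)<G$. So $y:=\defl_f(\iota_G(a))$ satisfies $y_L=0$, and (\ref{eqn inversion}) gives $y=\iota_H(y_H)$.
\end{proof}

\begin{proposition}\label{prop ideals}
The assignment $I(G):=\pi_G(F(G))$ is an isomorphism from the poset of subfunctors $F$ of $B^A_k$ onto the poset of families of ideals $I(G)\subseteq kG^*$ such that, for all epimorphisms $f\colon G\to H$,
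\begin{equation*}
  {\rm (I)}\quad f^*(I(H))\subseteq I(G)\,,\qquad\qquad{\rm (D)}\quad d_f(I(G))\subseteq I(H)\,.
\end{equation*}
Its inverse is given by $F(G)=\{x\mid x_K\in I(K)\text{ for all }K\le G\}$.
\end{proposition}

\begin{proof}
Let $F$ be a subfunctor. Then $I(G)$ is an ideal and $\iota_G(I(G))=e_GF(G)\subseteq F(G)$. This gives (D), and with (\ref{eqn inversion}) it gives the formula for $F(G)$. Condition (I) follows from (\ref{eqn marks}).

Conversely, let $I$ satisfy (I) and (D), and define $F$ by the formula. By (\ref{eqn marks}) and (I), the family $F$ is stable under restriction, twists, inflation and induction. Lemma~\ref{lem marks}(a) gives $\iota_G(I(G))\subseteq F(G)$ and $\pi_G(F(G))=I(G)$. By (\ref{eqn inversion}), $F(G)$ is spanned by the elements $\ind_K^G(\iota_K(a))$ with $a\in I(K)$. The image of such an element under $\defl_f$ is $\ind_{f(K)}^H(\iota_{f(K)}(d_{f|_K}(a)))$, and this lies in $F(H)$ by (D).
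\end{proof}

\section{Deflation along a minimal normal subgroup}\label{sec deflation}

We keep the assumptions of Section~\ref{sec ideals}. Let $\Kbar$ be a separable closure of $\KK$, let $\fG$ be its Galois group over $\KK$, and put $\kbar:=\Kbar\otimes_\KK k$.

\begin{nothing}\label{noth fourier}
Set $X(G):=\Hom(G^*,\Kbar^\times)$. The exponent of $G^*$ divides $|G|$. So $G^*$ is the union of its finite subgroups $D$, characters of subgroups extend to $G^*$, and $X(G)$ is a profinite group. The clopen sets $C(D,\Phi):=\{\Phi'\in X(G)\mid\Phi'|_D=\Phi|_D\}$ form a basis of its topology. We regard $a=\sum a_\phi\phi\in\kbar G^*$ as the function $\Phi\mapsto\sum a_\phi\Phi(\phi)$. Fourier inversion on the groups $D$ then identifies $\kbar G^*$ with the ring of locally constant functions $X(G)\to\kbar$. The characteristic function of $C=C(D,\Phi)$ is
\begin{equation}\label{eqn char}
  1_C=\frac{1}{|D|}\sum_{\phi\in D}\Phi(\phi)^{-1}\phi\,.
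\end{equation}
The group $\fG$ acts on $X(G)$ with finite orbits, and $\gamma(a(\Phi))=(\gamma a)(\gamma\Phi)$ for $\gamma\in\fG$. A homomorphism $f\colon G\to H$ induces a continuous $\fG$-equivariant homomorphism $f_*\colon X(G)\to X(H)$, $\Phi\mapsto\Phi\circ f^*$, which is surjective if $f$ is. We have $(f^*b)(\Phi)=b(f_*\Phi)$. The image of $\Phi$ in $X(G/N)$ is denoted by $\Phi_N$.

Let $X$ be a topological space on which $\fG$ acts. We call a map $\fa\colon X\to\Id(\kbar)$ {\em equivariant} if $\fa(\gamma x)=\gamma(\fa(x))$ for all $\gamma$ and $x$. We call it {\em semicontinuous} if $\{x\in X\mid r\in\fa(x)\}$ is open for every $r\in\kbar$.
\end{nothing}

\begin{lemma}\label{lem stalks}
For an ideal $I$ of $kG^*$ put $\bar I:=\Kbar\otimes_\KK I$ and $\fa(\Phi):=\{a(\Phi)\mid a\in\bar I\}$. This defines an isomorphism from $\Id(kG^*)$ onto the poset of equivariant semicontinuous maps $X(G)\to\Id(\kbar)$. Moreover, $\bar I=\{a\in\kbar G^*\mid a(\Phi)\in\fa(\Phi)\text{ for all }\Phi\}$.
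\end{lemma}

\begin{proof}
Let $J$ be an ideal of $\kbar G^*$ and put $\fa_J(\Phi):=\{a(\Phi)\mid a\in J\}$. If $a\in J$ and $a(\Phi)=r$, then $r1_C=a1_C\in J$ for every sufficiently small clopen neighborhood $C$ of $\Phi$. So $\fa_J$ is semicontinuous, and by compactness $J$ contains every $b$ with $b(\Phi)\in\fa_J(\Phi)$ for all $\Phi$. Conversely, let $\fa$ be semicontinuous and let $J$ be the ideal of all $b$ with $b(\Phi)\in\fa(\Phi)$ for all $\Phi$. The functions $r1_C$ show that $\fa_J=\fa$. Under this bijection, the $\fG$-stable ideals correspond to the equivariant maps. By Galois descent, $I\mapsto\bar I$ is a bijection onto the $\fG$-stable ideals.
\end{proof}

\begin{nothing}\label{noth W}
Let $r_p\in\{0,1,\dots,\infty\}$ be the rank of the elementary abelian group $C_p^*$, and set
\begin{equation*}
  J_p:=\{0\}\cup\{j\ge1\mid r_p<\infty\text{ and }p^{\,r_p+j-2}=1\text{ in }\KK\}\,.
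\end{equation*}
For $\Phi\in X(G)$ the map $\Hom(G,C_p)\to X(C_p)$, $\chi\mapsto\chi_*\Phi$, is a homomorphism. We denote its kernel by $W_p(G,\Phi)$ and the $\FF_p$-dimension of the kernel by $w_p(G,\Phi)$. If $f\colon G\to H$ is an epimorphism, composition with $f$ and restriction give an exact sequence
\begin{equation}\label{eqn exact}
  1\to W_p(H,f_*\Phi)\to W_p(G,\Phi)\to\Hom(\ker(f),C_p)\,.
\end{equation}
The space $W_p(G,\Phi)$ depends only on the $\fG$-orbit of $\Phi$. If $r_p<\infty$, then $X(C_p)$ is finite, so $W_p(G,\Phi)$ is locally constant in $\Phi$.
\end{nothing}

\begin{definition}\label{def critical}
A minimal normal subgroup $N$ of $G$ is {\em critical} for $\Phi\in X(G)$ if one of the following holds:

\smallskip
(i) $N$ is not central and $m_{G,N}=0$ in $\KK$.

(ii) $N$ is central of order $p$, some element of $W_p(G,\Phi)$ is non-trivial on $N$, and $w_p(G,\Phi)\in J_p$.

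\smallskip
\noindent Condition (ii) forces $r_p<\infty$. Hence the set of all $\Phi$ for which $N$ is critical is clopen and $\fG$-stable.
\end{definition}

\begin{proposition}\label{prop support}
Let $f\colon G\to H$ be an epimorphism whose kernel $N$ is a minimal normal subgroup. Let $\Psi\in X(H)$ and $Y:=f_*^{-1}(\Psi)$. For clopen $C\subseteq X(G)$ put $\nu(C):=d_f(1_C)(\Psi)\in\Kbar$.

\smallskip
{\rm (a)} If $N$ is critical for every $\Phi\in C\cap Y$, then $\nu(C)=0$.

\smallskip
{\rm (b)} If $N$ is not critical for $\Phi\in Y$, then every neighborhood of $\Phi$ contains a clopen set $C$ with $\nu(C)\neq0$.
\end{proposition}

\begin{proof}
If $N$ is not central, then $N=[N,G]$. So $f^*\colon H^*\to G^*$ is bijective and $Y$ is a single point $\Phi$. Formula (\ref{eqn df}) gives $d_f(a)(\Psi)=m_{G,N}\,a(\Phi)$, and both assertions follow.

Now let $N$ be central of order $p$. The function $\nu$ is finitely additive. If $C\cap Y=\emptyset$, there is $b\in\Kbar H^*$ with $b(\Psi)=1$ that vanishes on the closed set $f_*(C)$, and then $\nu(C)=d_f(1_C\cdot f^*b)(\Psi)=0$. Hence $\nu(C)$ depends only on $C\cap Y$.

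The proper subgroups $K$ with $KN=G$ are the images of the homomorphisms $s\colon H\to G$ with $f\circ s=\id$, which we call sections. They have index $p$ and $\mu(K,G)=-1$. For $\Phi\in Y$ and $C=C(D,\Phi)$, formulas (\ref{eqn df}) and (\ref{eqn char}) therefore give
\begin{equation}\label{eqn nu}
  \nu(C)=\frac{1}{[D:D\cap f^*H^*]}-\frac1p\,\bigl|\{s\mid s\text{ is a section and }s_*\Psi\in C\}\bigr|\,.
\end{equation}
There are finitely many points $s_*\Psi$, and they lie in $Y$. The set $Y$ is a coset of the character group of $G^*/f^*H^*$. If a section exists, this quotient is isomorphic to $C_p^*$. This is the case whenever some $\chi\in\Hom(G,C_p)$ is non-trivial on $N$.

\smallskip
{\em Case 1: $Y$ is infinite.} Then no section exists or $r_p=\infty$. So $N$ is critical for no $\Phi$, and (a) holds. As a coset of an infinite profinite group, $Y$ has no isolated points. Thus every neighborhood of $\Phi\in Y$ contains a set $C=C(D,\Phi')$, with $\Phi'\in Y$, that avoids all points $s_*\Psi$. By (\ref{eqn nu}) we have $\nu(C)\neq0$.

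\smallskip
{\em Case 2: $Y$ is finite.} Let $\Phi\in Y$ and let $D$ be so large that $D\cdot f^*H^*=G^*$. Then $C(D,\Phi)\cap Y=\{\Phi\}$, and (\ref{eqn nu}) has the value
\begin{equation*}
  \nu_\Phi:=\frac{1}{|Y|}-\frac1p\,\bigl|\{s\mid s_*\Psi=\Phi\}\bigr|\,.
\end{equation*}
It suffices to show that $\nu_\Phi=0$ if and only if $N$ is critical for $\Phi$.

Identify $N$ with $C_p$. The equation $g=s(f(g))\chi(g)$ defines a bijection between the sections $s$ and the homomorphisms $\chi\colon G\to N$ with $\chi|_N=\id$. It gives $\Phi(\phi)=(s_*\Psi)(\phi)\cdot(\chi_*\Phi)(\phi|_N)$ for $\phi\in G^*$. Since the existence of $\chi$ makes the restriction $G^*\to N^*$ surjective, we have $s_*\Psi=\Phi$ if and only if $\chi\in W_p(G,\Phi)$. If all elements of $W_p(G,\Phi)$ are trivial on $N$, it follows that $\nu_\Phi=1/|Y|\neq0$. Otherwise exactly $p^{w_p(G,\Phi)-1}$ of them restrict to the identity of $N$, and $|Y|=p^{r_p}$. Then
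\begin{equation*}
  \nu_\Phi=p^{-r_p}\bigl(1-p^{\,r_p+w_p(G,\Phi)-2}\bigr)\,,
\end{equation*}
which vanishes if and only if $w_p(G,\Phi)\in J_p$.
\end{proof}

\section{The classification of $B^A$-pairs}\label{sec pairs}

The assumptions of Section~\ref{sec deflation} remain in force. A {\em pair} $(G,\Phi)$ consists of a group $G$ and an element $\Phi\in X(G)$.

\begin{definition}\label{def pairs}
(a) As in \cite[Definition~7.3]{BY}, we write $(H,\Psi)\preccurlyeq(G,\Phi)$ if there is an epimorphism $f\colon G\to H$ with $f_*\Phi=\Psi$, and we call the two pairs isomorphic if $f$ is bijective. This gives a partial order on the isomorphism classes $[G,\Phi]$.

\smallskip
(b) We call $(G,\Phi)$ a {\em $B^A$-pair} if $\Phi$ has a neighborhood $O$ such that $\defl^G_{G/N}(\iota_G(a))=0$ for all $1\neq N\trianglelefteq G$ and all $a\in\Kbar G^*$ that vanish outside $O$. If $G^*$ is finite one may take $O=\{\Phi\}$. Then $\iota_G(1_O)$ is the primitive idempotent $e^G_{(G,\Phi)}$ of \cite{BY}, so the definition extends the one given there.

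\smallskip
(c) We call $G$ a {\em $B$-group} if $m_{G,N}=0$ in $\KK$ for all minimal normal subgroups $N$. In characteristic zero this is Bouc's notion.
\end{definition}

\begin{lemma}\label{lem criterion}
A pair $(G,\Phi)$ is a $B^A$-pair if and only if every minimal normal subgroup of $G$ is critical for $\Phi$.
\end{lemma}

\begin{proof}
Since deflation is transitive, it suffices to consider minimal normal subgroups in Definition~\ref{def pairs}(b). By Lemma~\ref{lem marks}, the condition there is equivalent to $d_f(a)=0$ for the projection $f\colon G\to G/N$. So the criterion is necessary by Proposition~\ref{prop support}(b). It is sufficient by Proposition~\ref{prop support}(a): let $O$ be the clopen set of those $\Phi'$ for which all minimal normal subgroups are critical.
\end{proof}

The argument in the next lemma is familiar from the theory of Eulerian functions and crowns, compare \cite{Ga} and \cite{DL}.

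\begin{lemma}\label{lem exchange}
Let $N$ be a minimal normal subgroup of $G$ and let $M\trianglelefteq G$ satisfy $M\cap N=1$. Then $m_{G,N}=m_{G/M,NM/M}$, or $N$ has a complement $K$ in $G$ with $KM=G$.
\end{lemma}

\begin{proof}
Suppose that some maximal subgroup $K$ contains neither $M$ nor $N$. Then $KM=KN=G$. The group $K\cap N$ is normalized by $K$ and centralized by $M$. So it is normal in $G$, hence trivial, and $K$ is a complement as required.

Suppose that there is no such maximal subgroup, and let $K\le G$ satisfy $KN=G$ and $\mu(K,G)\neq0$. By \cite{Ha}, $K$ is the intersection of the maximal subgroups that contain it. None of them contains $N$, so $M\le K$. Thus the sums defining $m_{G,N}$ and $m_{G/M,NM/M}$ agree term by term.
\end{proof}

\begin{nothing}\label{noth triples}
A positive integer $z=\prod_{p\in\Pi}p^{z_p}$ is called {\em admissible} if $z_p\in J_p$ for all $p$. For a pair $(G,\Phi)$ we define the admissible integer
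\begin{equation*}
  z(G,\Phi):=\prod_p p^{\,\max\{j\in J_p\,\mid\, j\le w_p(G,\Phi)\}}\,.
\end{equation*}
By (\ref{eqn exact}), $(H,\Psi)\preccurlyeq(G,\Phi)$ implies that $z(H,\Psi)$ divides $z(G,\Phi)$.

A {\em triple} $(H,\Psi,z)$ consists of a $B$-group $H$ with $Z(H)=1$, an element $\Psi\in X(H)$, and an admissible multiple $z$ of $z(H,\Psi)$. To it we attach the pair
\begin{equation*}
  \langle H,\Psi,z\rangle:=(H\times Z,\Psi\times1)\,,\qquad Z:=\prod_pC_p^{\,t_p}\,,\quad t_p:=\max\{0,z_p-w_p(H,\Psi)\}\,.
\end{equation*}
Here we identify $X(H\times Z)$ with $X(H)\times X(Z)$. Since $\Psi\times1$ is the image of $\Psi$ under the inclusion of $H$, we have
\begin{equation}\label{eqn W product}
  W_p(H\times Z,\Psi\times1)=W_p(H,\Psi)\times\Hom(Z,C_p)\,.
\end{equation}
This space has dimension $\max\{z_p,w_p(H,\Psi)\}$. As $z$ is an admissible multiple of $z(H,\Psi)$, it follows that $z(H\times Z,\Psi\times1)=z$.
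\end{nothing}

\begin{theorem}\label{thm pairs}
{\rm (a)} The $B^A$-pairs are, up to isomorphism, exactly the pairs $\langle H,\Psi,z\rangle$ attached to triples.

\smallskip
{\rm (b)} For any pair $(G,\Phi)$ one has $\langle H,\Psi,z\rangle\preccurlyeq(G,\Phi)$ if and only if $(H,\Psi)\preccurlyeq(G,\Phi)$ and $z$ divides $z(G,\Phi)$.

\smallskip
{\rm (c)} One has $\langle H,\Psi,z\rangle\preccurlyeq\langle H',\Psi',z'\rangle$ if and only if $(H,\Psi)\preccurlyeq(H',\Psi')$ and $z$ divides $z'$. In particular, the two pairs are isomorphic if and only if $(H,\Psi)\cong(H',\Psi')$ and $z=z'$.
\end{theorem}

\begin{proof}
(a) First consider any group $G=H\times Z$ with $Z(H)=1$ and $Z$ abelian. Its non-central minimal normal subgroups $N$ lie in $[G,G]\le H$, so they are the minimal normal subgroups of $H$. A subgroup $K$ with $KZ=G$ contains $[G,G]$ and hence is not a complement of $N$. Lemma~\ref{lem exchange} gives $m_{G,N}=m_{H,N}$. Therefore all these $N$ are critical if and only if $H$ is a $B$-group.

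For $(G,\Phi)=\langle H,\Psi,z\rangle$ it remains to consider a subgroup $N\le Z$ of order $p$. Then $t_p>0$, so $w_p(G,\Phi)=z_p\in J_p$. By (\ref{eqn W product}), some element of $W_p(G,\Phi)$ is non-trivial on $N$. So $N$ is critical, and $(G,\Phi)$ is a $B^A$-pair by Lemma~\ref{lem criterion}.

Conversely, let $(G,\Phi)$ be a $B^A$-pair, and let $Z\cong\prod_pC_p^{\,t_p}$ be the subgroup generated by the central subgroups of prime order. These are all critical. So no element of order $p$ in $Z$ lies in the kernels of all elements of $W_p(G,\Phi)$, and the restriction $W_p(G,\Phi)\to\Hom(Z,C_p)$ is surjective. Lifting the coordinate projections of $Z$, we obtain a homomorphism $\rho\colon G\to Z$ with $\rho|_Z=\id$ and $\rho_*\Phi=1$. With $H:=\ker(\rho)$ we get $G=H\times Z$ and $\Phi=\Psi\times1$ for some $\Psi\in X(H)$. The definition of $Z$ gives $Z(H)=1$, and $H$ is a $B$-group by the first paragraph.

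Put $z:=z(G,\Phi)$, an admissible multiple of $z(H,\Psi)$. As in (\ref{eqn W product}) we have $w_p(G,\Phi)=w_p(H,\Psi)+t_p$. If $t_p>0$, this number lies in $J_p$ and so equals $z_p$. If $t_p=0$, then $z_p\le w_p(H,\Psi)$. Hence $(G,\Phi)\cong\langle H,\Psi,z\rangle$.

\smallskip
(b) The conditions are necessary by \ref{noth triples}. Assume that they hold, and let $f\colon G\to H$ be an epimorphism with $f_*\Phi=\Psi$. By (\ref{eqn exact}), the image of $W_p(G,\Phi)$ in $\Hom(\ker(f),C_p)$ has dimension $w_p(G,\Phi)-w_p(H,\Psi)$. This is at least $t_p$, because $w_p(G,\Phi)\ge z_p$. For each $p$ choose $t_p$ elements of $W_p(G,\Phi)$ whose restrictions to $\ker(f)$ are linearly independent. They are the coordinates of a homomorphism $\rho\colon G\to Z$ with $\rho(\ker(f))=Z$ and $\rho_*\Phi=1$. Then $(f,\rho)\colon G\to H\times Z$ is surjective and takes $\Phi$ to $\Psi\times1$.

\smallskip
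(c) This follows from (b), since an epimorphism onto $H$ is trivial on the center of its domain.
\end{proof}

Let $\calB^A$ be the poset of isomorphism classes of $B^A$-pairs. By Lemma~\ref{lem criterion}, the elements $\Phi\in X(G)$ with $[G,\Phi]\in\calB^A$ form a clopen $\fG$-stable set. So $\fG$ acts on $\calB^A$, and we obtain a topology by declaring $\calZ\subseteq\calB^A$ to be {\em open} if $\{\Phi\in X(G)\mid[G,\Phi]\in\calZ\}$ is open for every $G$. Finite subsets of $\calB^A$ are closed, since $\Aut(G)$ is finite. If all $r_p$ are finite, then $\calB^A$ is discrete.

The following proposition extends \cite[Theorem~5.4.11]{Bo} and \cite[Proposition~8.6]{BY} in the form needed below.

\begin{proposition}\label{prop beta}
For every pair $(G,\Phi)$ there is a largest element $\beta(G,\Phi)$ of $\calB^A$ with $\beta(G,\Phi)\preccurlyeq[G,\Phi]$. It is reached by factoring out non-critical minimal normal subgroups, one at a time and in any order, until none is left. The map $\beta$ is order-preserving and $\fG$-equivariant, and $\beta(G,-)\colon X(G)\to\calB^A$ is continuous.
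\end{proposition}

\begin{proof}
Let $N$ be a minimal normal subgroup that is not critical for $\Phi$, and assume that $\langle H,\Psi,z\rangle\preccurlyeq(G,\Phi)$. We claim that $\langle H,\Psi,z\rangle\preccurlyeq(G/N,\Phi_N)$, and we check the two conditions of Theorem~\ref{thm pairs}(b).

If $w_p(G/N,\Phi_N)\neq w_p(G,\Phi)$, then by (\ref{eqn exact}) some element of $W_p(G,\Phi)$ is non-trivial on $N$. So $N$ is central of order $p$, the two dimensions differ by one, and $w_p(G,\Phi)\notin J_p$ because $N$ is not critical. Hence $z(G/N,\Phi_N)=z(G,\Phi)$, and $z$ divides this number.

Let $f\colon G\to H$ be an epimorphism with $f_*\Phi=\Psi$. If $f(N)=1$, then $(H,\Psi)\preccurlyeq(G/N,\Phi_N)$. Otherwise $N\cap\ker(f)=1$ and $f(N)$ is a minimal normal subgroup of $H$. Since $Z(H)=1$, the group $N$ is not central, and $m_{G,N}\neq0=m_{H,f(N)}$ in $\KK$. By Lemma~\ref{lem exchange} there is a section $s\colon G/N\to G$ such that $f\circ s$ is surjective. As $N\le[G,G]$, we have $s_*\Phi_N=\Phi$. So $f\circ s$ takes $\Phi_N$ to $\Psi$, and the claim is proved.

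By Lemma~\ref{lem criterion} the procedure in the statement ends at a $B^A$-pair $(G/M,\Phi_M)$. By the claim, this pair lies above every $B^A$-pair below $(G,\Phi)$. So $\beta$ exists, and its definition makes it order-preserving and equivariant. Being critical is a locally constant condition. Therefore the same chain of normal subgroups serves for all $\Phi'$ near $\Phi$, and $\beta(G,\Phi')=[G/M,\Phi'_M]$ for these $\Phi'$. This proves continuity.
\end{proof}

\section{Subfunctors of $B^A_k$}\label{sec lattice}

We keep the assumptions of Section~\ref{sec deflation}. With $\KK=\QQ$, the following theorem applies to all finite groups, every abelian group $A$ and every commutative $\QQ$-algebra $k$.

\begin{theorem}\label{thm lattice}
The lattice of subfunctors of $B^A_k$ is isomorphic to the lattice of order-preserving, equivariant, semicontinuous maps $\fa\colon\calB^A\to\Id(\kbar)$. The subfunctor that corresponds to $\fa$ has the values
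\begin{equation*}
  F_\fa(G)=\{x\in B^A_k(G)\mid x_K(\Theta)\in\fa(\beta(K,\Theta))\text{ for all }K\le G,\ \Theta\in X(K)\}\,.
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem stalks}, a family of ideals $I(G)\subseteq kG^*$ is the same as a family of equivariant semicontinuous maps $\fa(G,-)\colon X(G)\to\Id(\kbar)$. We translate the conditions of Proposition~\ref{prop ideals}. Both may be tested on the ideals $\bar I(G)$.

Since $(f^*b)(\Phi)=b(f_*\Phi)$, condition (I) says that $\fa(H,f_*\Phi)\subseteq\fa(G,\Phi)$ for all $f$ and $\Phi$. That is, $\fa$ is an order-preserving function on isomorphism classes of pairs. Assume this. Then (D) holds for isomorphisms. By Lemma~\ref{lem marks}(c) it remains to consider epimorphisms $f\colon G\to H$ whose kernel $N$ is a minimal normal subgroup. We claim that (D) for such an $f$ is equivalent to
\begin{equation}\label{eqn D}
  \fa(G,\Phi)\subseteq\fa(H,f_*\Phi)\quad\text{whenever $N$ is not critical for $\Phi$.}
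\end{equation}

Assume (D). Let $N$ be non-critical for $\Phi$, put $\Psi:=f_*\Phi$, and let $r\in\fa(G,\Phi)$. By Proposition~\ref{prop support}(b), the open set $\{\Phi'\mid r\in\fa(G,\Phi')\}$ contains a clopen set $C$ with $\nu(C)\in\Kbar^\times$. Then $r1_C\in\bar I(G)$, so $r\nu(C)=d_f(r1_C)(\Psi)$ lies in $\fa(H,\Psi)$. Hence $r\in\fa(H,\Psi)$.

Assume (\ref{eqn D}), and let $a\in\bar I(G)$ and $\Psi\in X(H)$. Write $a=\sum_ia_i1_{O_i}$, with $a_i\in\kbar$ and a finite partition of $X(G)$ into clopen sets $O_i$. Then $d_f(a)(\Psi)=\sum_ia_i\nu(O_i)$. If $\nu(O_i)\neq0$, Proposition~\ref{prop support}(a) gives $\Phi\in O_i$ with $f_*\Phi=\Psi$ for which $N$ is not critical. Then $a_i=a(\Phi)\in\fa(G,\Phi)\subseteq\fa(H,\Psi)$. So $d_f(a)\in\bar I(H)$ by Lemma~\ref{lem stalks}, and the claim follows.

Thus (I) and (D) together say that $\fa$ is order-preserving and does not change when a non-critical minimal normal subgroup is factored out. By Proposition~\ref{prop beta} this means that $\fa=\fa_0\circ\beta$ for an order-preserving map $\fa_0$ on $\calB^A$, necessarily the restriction of $\fa$. If all $\fa(G,-)$ are equivariant and semicontinuous, then so is $\fa_0$, by the definition of the topology. The converse holds because $\beta(G,-)$ is equivariant and continuous. The formula for $F_\fa$ comes from Proposition~\ref{prop ideals} and Lemma~\ref{lem stalks}.
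\end{proof}

If $k=\KK$, then $\fa$ is determined by the set on which it is non-zero. This gives the following statement.

\begin{corollary}\label{cor field}
The lattice of subfunctors of $B^A_\KK$ is isomorphic to the lattice $\calT$ of open $\fG$-stable upper sets of $\calB^A$, and so it is distributive. For $\calZ\in\calT$, the space $F_\calZ(G)$ consists of all $x$ such that $x_K(\Theta)=0$ whenever $\beta(K,\Theta)\notin\calZ$.
\end{corollary}

Under the hypotheses of \cite{BY} the space $\calB^A$ is discrete and $\fG$ acts trivially on it, so the corollary contains \cite[Theorem~8.8]{BY}.

\section{Composition factors of $B^A_\KK$}\label{sec factors}

In this section $k=\KK$, and we use the notation of Corollary~\ref{cor field}.

\begin{theorem}\label{thm factors}
There is a bijection $\calO\mapsto S_\calO$ from the set of $\fG$-orbits in $\calB^A$ to the set of isomorphism classes of simple subquotients of $B^A_\KK$, with the following properties.

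\smallskip
{\rm (a)} For $\calZ'\subseteq\calZ$ in $\calT$, the functor $F_\calZ/F_{\calZ'}$ is simple if and only if $\calZ\smallsetminus\calZ'$ is a single orbit $\calO$. It is then isomorphic to $S_\calO$.

\smallskip
{\rm (b)} The dimension of $S_\calO(L)$, taken in $\{0,1,\dots,\infty\}$, is the number of $L$-conjugacy classes of pairs $(K,\Theta)$ with $K\le L$ and $\beta(K,\Theta)\in\calO$.

\smallskip
{\rm (c)} Let $[G,\Phi]\in\calO$, and let $\fm$ be the ideal of all $a\in\KK G^*$ that vanish on the $\Aut(G)$-orbit of $\Phi$. Up to isomorphism, $G$ is the only group of least order on which $S_\calO$ is non-zero, and $S_\calO(G)\cong\KK G^*/\fm$. Twists and automorphisms act on this space in the natural way, and $\left[\frac{G\times G}{U,\phi}\right]$ acts as zero unless $U$ is the graph of an automorphism.
\end{theorem}

\begin{proof}
(a) Suppose that $\calZ'\neq\calZ$, and choose an orbit $\calO\subseteq\calZ\smallsetminus\calZ'$ whose group has least order. An element of $\calZ$ strictly below an element of $\calO$ would lie in $\calZ'$, which is impossible since $\calZ'$ is an upper set. So $\calZ\smallsetminus\calO$ is an upper set. It is open because $\calO$ is finite. Thus it lies in $\calT$ and contains $\calZ'$, which proves the criterion for simplicity.

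Every orbit $\calO$ occurs in this way. If its group has order $n$, let $\calZ$ consist of all classes whose group has order at least $n$, and let $\calZ':=\calZ\smallsetminus\calO$. Suppose that $\calO\subseteq\calZ_i$ and that $\calZ_i$ and $\calZ_i\smallsetminus\calO$ lie in $\calT$ for $i=1,2$. Put $\calZ_0:=\calZ_1\cap\calZ_2$. By the second isomorphism theorem, both quotients $F_{\calZ_i}/F_{\calZ_i\smallsetminus\calO}$ are isomorphic to $F_{\calZ_0}/F_{\calZ_0\smallsetminus\calO}$. So $S_\calO$ is well defined.

\smallskip
(b) By Lemmas~\ref{lem marks}(b) and~\ref{lem stalks}, $\Kbar\otimes_\KK F_\calZ(L)$ is the space of $L$-invariant locally constant functions on $\coprod_{K\le L}X(K)$ that vanish outside the open set $\beta^{-1}(\calZ)$. Restrict these functions to the closed subset $\beta^{-1}(\calO)$. The kernel is $\Kbar\otimes_\KK F_{\calZ'}(L)$. Every invariant locally constant function on $\beta^{-1}(\calO)$ is in the image: extend it to a locally constant function that vanishes outside $\beta^{-1}(\calZ)$, and average over $L$. This gives the dimension.

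\smallskip
(c) By (b), $S_\calO(L)\neq0$ requires $G$ to be isomorphic to a subquotient of $L$. For $L=G$ the set $\beta^{-1}(\calO)$ is the finite orbit $\Lambda\subseteq X(G)$ of $\Phi$ under $\Aut(G)\times\fG$, and $\fm$ is the ideal of elements of $\KK G^*$ that vanish on $\Lambda$. So $\pi_G$ induces an injection $S_\calO(G)\to\KK G^*/\fm$ that commutes with twists and automorphisms. The ideal $\pi_G(F_\calZ(G))$ has no common zero in $\Lambda$, while $\Lambda$ is exactly the set of common zeros of $\fm$, by Lemma~\ref{lem stalks}. By the same lemma the sum of these two ideals is $\KK G^*$. So the injection is surjective. The statement on the remaining basis elements follows from Lemma~\ref{lem basis}(b), which applies to $G$ by Theorem~\ref{thm pairs}(a).

Finally, $S_\calO$ determines $G$ and the annihilator $\fm$ of $S_\calO(G)$ in $\KK G^*$. It therefore determines $\Lambda$ and $\calO$.
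\end{proof}

\section{The case of positive characteristic}\label{sec wild}

In this section $k$ is a field of characteristic $p>0$, and $B^A_k$ is considered on all finite groups. We use Bouc's formula \cite[Proposition~5.6.4]{Bo}: if $N$ is an abelian minimal normal subgroup of $G$ and has $c$ complements in $G$, then
\begin{equation}\label{eqn complements}
  m_{G,N}=1-c/|N|\,.
\end{equation}
If $c\neq0$, then $c$ is the order of the group of cocycles $Z^1(G/N,N)$.

\begin{nothing}\label{noth group}
Let $\Gamma$ be a finite group, let $n\ge1$, and let $\Gamma$ act on $\Omega:=\Gamma\times\{0,\dots,n\}$ by left multiplication in the first component. By Dirichlet's theorem there is a prime $q\equiv1\pmod{p^{2|\Omega|+1}}$. Let $P$ be the direct product of copies, indexed by $\Omega$, of the subgroup of order $p^2$ of $\FF_q^\times$. Then $p|P|$ divides $q-1$. For $\omega\in\Omega$ let $\chi_\omega\colon P\to\FF_q^\times$ be the projection, and let $Q_\omega$ be the subgroup of order $p$ of the factor with index $\omega$. The group $\Gamma$ acts on $P$ by permuting the factors, and it permutes the set of characters
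\begin{equation*}
  \Sigma:=\{\chi_\omega\mid\omega\in\Omega\}\cup\{\chi_{(g,0)}\chi_{(h,i)}\mid g,h\in\Gamma,\ 1\le i\le n\}\,.
\end{equation*}
Choose positive integers $d_\chi$, $\chi\in\Sigma$, such that $d_\chi=d_{\chi'}$ if and only if $\chi$ and $\chi'$ lie in the same $\Gamma$-orbit. They play the part of the colors in a Cayley color graph. Let $V$ be the $\FF_qP$-module that is the direct sum, over $\chi\in\Sigma$, of $d_\chi$ copies of the one-dimensional module with character $\chi$. Put $G:=V\rtimes P$.

The group $P$ acts faithfully on $V$ and fixes no non-zero vector. So $C_G(V)=V$ and $Z(G)=1$, and the minimal normal subgroups of $G$ are the one-dimensional submodules of $V$.
\end{nothing}

\begin{lemma}\label{lem aut}
The automorphisms of $P=G/V$ that are induced by $\Aut(G)$ are exactly those given by elements of $\Gamma$. Thus there is an epimorphism $\rho\colon\Aut(G)\to\Gamma$ with $f(VQ_\omega)=VQ_{\rho(f)\omega}$ for all $f$ and $\omega$.
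\end{lemma}

\begin{proof}
An automorphism $f$ of $G$ stabilizes the normal Sylow subgroup $V$ and so induces some $\bar f\in\Aut(P)$. It maps the $\chi$-eigenspace of $V$ onto the eigenspace of $\chi\circ\bar f^{-1}$. Hence $\bar f$ stabilizes each $\Gamma$-orbit in $\Sigma$. The orbits of the $\chi_\omega$ give permutations $\sigma_i$ of $\Gamma$ with $\chi_{(g,i)}\circ\bar f^{-1}=\chi_{(\sigma_i(g),i)}$. The other orbits give $\sigma_0(g)^{-1}\sigma_i(h)=g^{-1}h$ for all $g,h\in\Gamma$ and $i\ge1$. Therefore every $\sigma_i$ is left multiplication by $\sigma_0(1)$, and $\bar f$ is the action of $\sigma_0(1)$. Conversely, the action of any element of $\Gamma$ extends to $G$, since it preserves the multiplicities $d_\chi$.
\end{proof}

\begin{lemma}\label{lem elements}
There are linearly independent elements $x_\omega\in B_k(G)$, $\omega\in\Omega$, with $\isom_f(x_\omega)=x_{\rho(f)\omega}$ for all $f\in\Aut(G)$, such that $\res^G_K(x_\omega)=0$ for all $K<G$ and $\defl^G_{G/N}(x_\omega)=0$ for all $1\neq N\trianglelefteq G$.
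\end{lemma}

\begin{proof}
Let $R:=\ZZ_{(p)}$. By (\ref{eqn marks}), the element
\begin{equation*}
  \varepsilon:=\sum_{Q\le P}\frac{|Q|}{|P|}\,\ind_{VQ}^G(e_{VQ})\in B_\QQ(G)
\end{equation*}
satisfies $\varepsilon_K=1$ if $V\le K$, and $\varepsilon_K=0$ otherwise. The condition $V\le K$ is equivalent to $O^p(K)=V$. By a theorem of Dress \cite{Dr1} (see also \cite{Yo}), an idempotent of $B_\QQ(G)$ whose mark at $K$ depends only on $O^p(K)$ lies in $B_R(G)$. So $\varepsilon\in B_R(G)$. Let $x_\omega$ be the image in $B_k(G)$ of
\begin{equation*}
  \varepsilon\cdot[VQ_\omega,1]_G=\ind_{VQ_\omega}^G\res^G_{VQ_\omega}(\varepsilon)\,.
\end{equation*}
Since $\varepsilon_{VQ_\omega}=1$, this is $[VQ_\omega,1]_G$ plus a combination of basis elements that belong to smaller subgroups. The groups $VQ_\omega$ are distinct normal subgroups of the same order, so the $x_\omega$ are linearly independent. Lemma~\ref{lem aut} shows that $\Aut(G)$ permutes them as claimed.

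Let $K$ be a maximal subgroup of $G$. If $V\not\le K$, then $\res^G_K(\varepsilon)=0$. If $V\le K$, then $K$ has index $p$, and it contains $Q_\omega$ because $Q_\omega$ consists of $p$-th powers. Then $\res^G_K[VQ_\omega,1]_G=p\,[VQ_\omega,1]_K$. In both cases $\res^G_K(x_\omega)=0$.

Let $N$ be a minimal normal subgroup of $G$, so $N\le V$ and $|N|=q$. For each $Q\le P$ it has a complement in $VQ$, by Maschke's theorem. The number of complements is therefore a power of $q$, and (\ref{eqn complements}) gives $m_{VQ,N}\in(q-1)R\subseteq p|P|R$. By Lemma~\ref{lem marks}(c) and (\ref{eqn df}), applied over $\QQ$,
\begin{equation*}
  \defl^G_{G/N}(\varepsilon)=\sum_{Q\le P}\frac{m_{VQ,N}}{|P|}\,\ind_{VQ/N}^{G/N}\bigl(|Q|\,e_{VQ/N}\bigr)\,.
\end{equation*}
The element $|Q|e_{VQ/N}$ has coefficients in $R$, so $\defl^G_{G/N}(\varepsilon)\in pB_R(G/N)$. Since $[VQ_\omega,1]_G$ is inflated from $G/N$, the Frobenius identity gives $\defl^G_{G/N}(x_\omega)=0$. Arbitrary $K$ and $N$ follow by transitivity.
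\end{proof}

\begin{theorem}\label{thm wild}
Let $\Gamma$ be a finite group and let $M$ be a finite-dimensional $k\Gamma$-module. There exist a metabelian group $G$, an epimorphism of algebras $\theta\colon B^A_k(G,G)\to k\Gamma$ and subfunctors $F'\subseteq F$ of $B^A_k$ with the following properties.

\smallskip
{\rm (a)} The module $F(G)/F'(G)$ is isomorphic to $M$, where $B^A_k(G,G)$ acts on $M$ through $\theta$.

\smallskip
{\rm (b)} Evaluation at $G$ is a surjective lattice homomorphism from the subfunctors of $F/F'$ to the $k\Gamma$-submodules of $M$.

\smallskip
{\rm (c)} If $M$ is semisimple, this homomorphism is an isomorphism.
\end{theorem}

\begin{proof}
Choose $n\ge1$ such that $M$ is generated by $n$ elements, and take $G$ from \ref{noth group}. Put $E:=B^A_k(G,G)$. The span $T$ of the elements $x_\omega$ is a free $k\Gamma$-module of rank $n+1$. Set $\tilde T:=\sum_{\lambda\in G^*}\tw_\lambda(T)$. The linear map $[U,\phi]_G\mapsto[U,1]_G$ is unchanged by twists and commutes with automorphisms. So it restricts to a surjection $\tau\colon\tilde T\to T$.

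Let $y=\left[\frac{G\times G}{U,\phi}\right]$. By (\ref{eqn span}), each $y\circ\tw_\lambda$ is again a standard basis element with the same subgroup $U$. If $U$ is not the graph of an automorphism, then $y\tilde T=0$ by Lemmas~\ref{lem basis}(b) and~\ref{lem elements}, since $Z(G)=1$. In this case we set $\theta(y):=0$. Otherwise $y=\isom_f\circ\tw_\lambda$, and we set $\theta(y):=\rho(f)$. It follows that $\tilde T$ is an $E$-submodule of $B^A_k(G)$, and that the linear extension of $\theta$ satisfies $\tau(yx)=\theta(y)\tau(x)$ for all $y\in E$ and $x\in\tilde T$. Since $T$ is a faithful $k\Gamma$-module, $\theta$ is a homomorphism of algebras. It is surjective because $\rho$ is.

Compose $\tau$ with an epimorphism $T\to M$, and let $T_0\subseteq\tilde T$ be the kernel. The subfunctor generated by an $E$-submodule of $B^A_k(G)$ has this submodule as its value at $G$. Let $F$ be generated by $\tilde T$, and let $F'$ be the sum of all subfunctors of $F$ whose value at $G$ lies in $T_0$. Then $F(G)=\tilde T$ and $F'(G)=T_0$, which proves (a). The same remark on generated subfunctors gives the surjectivity in (b), and evaluation preserves sums and intersections.

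The functor $F/F'$ is generated by its value $M$ at $G$, and none of its non-zero subfunctors vanishes at $G$. Suppose that $M$ is semisimple and that $D$ is a subfunctor of $F/F'$. Write $M=D(G)\oplus M'$, and let $D_1$ and $D_2$ be the subfunctors generated by $D(G)$ and $M'$. Then $D_1\subseteq D$, $D_1+D_2=F/F'$ and $D\cap D_2=0$. Hence $D=D_1$, which proves (c).
\end{proof}

\begin{corollary}\label{cor dichotomy}
Let $A$ be any abelian group.

\smallskip
{\rm (a)} Over a field $k$ of positive characteristic there is, for every $n\ge1$, a simple functor $S$ such that $S^{\oplus n}$ is a subquotient of $B^A_k$.

\smallskip
{\rm (b)} For an arbitrary field $\KK$, the lattice of subfunctors of $B^A_\KK$ on all finite groups is distributive if and only if $\KK$ has characteristic zero.

\smallskip
{\rm (c)} If a commutative ring $R$ is not a $\QQ$-algebra, then the lattice of subfunctors of $B^A_R$ contains that of $B^A_k$ as an interval, for some field $k$ of positive characteristic.
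\end{corollary}

\begin{proof}
Take $\Gamma=1$ and $M=k^n$. Then the subfunctors of $F/F'$ form the subspace lattice of $k^n$. So $F/F'$ is semisimple of length $n$. Any two of its simple subfunctors have a common complement and are therefore isomorphic. This proves (a). Together with Corollary~\ref{cor field}, the case $n=2$ proves (b). In (c), some prime number lies in a maximal ideal $\fm$ of $R$. The subfunctors containing $\fm B^A_R$ correspond to the subfunctors of $B^A_{R/\fm}$.
\end{proof}

\section{Special cases}\label{sec special}

We return to the setting of Sections~\ref{sec ideals}--\ref{sec factors}. Except in \ref{noth p-groups}, the field $\KK$ has characteristic zero and $\Pi$ is the set of all primes.

\begin{nothing}
The set $J_p$ equals $\{0,2\}$, $\{0,1\}$ or $\{0\}$ according as $r_p=0$, $r_p=1$ or $r_p\ge2$. So in \ref{noth triples} one can have $t_p>0$ exactly when $r_p+w_p(H,\Psi)\le1$, and then $t_p=2-r_p-w_p(H,\Psi)$. Thus Theorem~\ref{thm pairs} gives the list (\ref{eqn list}). If $r_p\ge2$ for all $p$, then $(G,\Phi)$ is a $B^A$-pair if and only if $G$ is a $B$-group with trivial center.

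If $\KK=\CC$ and $A=\CC^\times$, double duality identifies $X(H)$ with $H/[H,H]$, as in \cite[Section~10]{BY}. Then $W_p(H,h)=\Hom(H/\langle h\rangle[H,H],C_p)$. So the $B^A$-pairs are the pairs $(H\times C_n,(h,1))$, where $H$ is a $B$-group with trivial center, $h\in H$ is taken modulo $[H,H]$, and $n$ is square-free and prime to the index of $\langle h\rangle[H,H]$ in $H$.
\end{nothing}

\begin{nothing}\label{noth socle}
The $B$-groups with trivial center and abelian socle can be read off from Bouc's formula (\ref{eqn complements}). They are the groups $V\rtimes Q$, where $Q$ is a finite group and $V$ is a faithful $\ZZ Q$-module with $H^1(Q,V)=0$ that is a finite direct sum of pairwise non-isomorphic simple modules with non-trivial action.

Indeed, let $H$ be a $B$-group with abelian socle $V$. Every minimal normal subgroup has a complement, so the Frattini subgroup of $H$ is trivial. Hence $V$ has a complement $Q$, which acts faithfully because $C_Q(V)$ is normal in $H$. Now let $H=V\rtimes Q$ with $V$ any finite faithful semisimple module. Then $V$ is the socle of $H$, and $Z(H)=1$ means that $V$ has no trivial summand. In that case a simple submodule $N$ has
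\begin{equation*}
  |Z^1(H/N,N)|=|N|\cdot|H^1(Q,N)|\cdot|\Hom_Q(V/N,N)|
\end{equation*}
complements in $H$. So $m_{H,N}=0$ if and only if the last two factors equal $1$. Together with (\ref{eqn list}), this lists all $B^A$-pairs whose group is solvable.
\end{nothing}

\begin{nothing}
Neither the Galois action nor the topology can be omitted from Corollary~\ref{cor field}.

(a) Let $\KK=\QQ$ and $A=C_3$, and let $H$ be the non-abelian group of order $21$. Since $\Aut(H)$ acts trivially on $H/[H,H]$, the two non-trivial elements of $X(H)$ give distinct points of $\calB^A$. They are exchanged by $\fG$ and give a single composition factor.

(b) Let $A$ be a countably infinite elementary abelian $2$-group. Then $X(S_3)$ is a Cantor set, and its elements $\Psi$ give distinct $\fG$-fixed points of $\calB^A$. So $B^A_\KK$ has uncountably many composition factors. The upper set generated by a single class $[S_3,\Psi]$ is not open and belongs to no subfunctor.
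\end{nothing}

\begin{nothing}\label{noth p-groups}
Let $\Pi=\{p\}$ and let $\KK$ have characteristic different from $p$. Only the trivial $p$-group has trivial center, so $\calB^A$ is the chain $J_p$. For $r_p=0$ and $r_p=1$ this recovers the uniserial structure found in \cite{BT} and \cite{CY}, respectively.
\end{nothing}

\end{document}
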